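\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\dfn}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\guess}{\mathsf{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\zz}{\mathsf{ZZ}}

\title{Guesswork with an Unreliable Oracle via a Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bob has to find Alice's random variable $X$ by trying its values one by one. He may first put a single yes/no question to Carole, whose reply is wrong with probability $p$. Burin and Shayevitz proved that asking for the parity of the rank of $X$ minimizes the expected number of guesses up to an additive $|1-2p|/4$, and Ardimanov, Shayevitz and Tamo later removed the additive term. We give a short, self-contained proof of both results. If the rank is reflected about $1/2$ whenever Carole lies, her noisy reply becomes the true parity of a unimodal random variable. The $2k$ most likely values of such a variable are consecutive integers, so exactly $k$ of them are odd, and optimality follows.
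\end{abstract}

\section{Introduction and Main Result}

Alice has drawn a random variable (r.v.) $X$ from a known distribution, and Bob names candidate values until he hits the right one. Beforehand, he gets one yes/no question to an oracle, Carole, who answers falsely with probability $p$. Which question saves him the most guesses? A natural candidate is the \emph{zigzag} question: rank the symbols from most to least likely, and ask whether the rank of $X$ is odd. For a truthful Carole this is easily seen to be best. Lies seem to make the problem much harder, since a reply no longer eliminates any symbol and only reshuffles their order. The purpose of this paper is to show that a change of variable removes this difficulty. The noisy game for $X$ is a noiseless game for another r.v., and in that game the zigzag question is still a parity question.

We use the model of Burin and Shayevitz~\cite{BS}. The r.v. $X$ takes values in $\mathcal{X}=\{1,\ldots,N\}$, labeled so that the probabilities $p_i\dfn\Pr(X=i)$ satisfy $p_1\geq\cdots\geq p_N\geq 0$. A question is a set $A\subseteq\mathcal{X}$, and the reply to it is
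\begin{align}
Y_A\dfn\ind(X\in A)\oplus V,
\end{align}
where the lie indicator $V\sim\mathrm{Ber}(p)$ is independent of $X$. A \emph{strategy} specifies, for each of the two replies, the order in which Bob tries the symbols. His \emph{guessing time} $T$ is the position of $X$ in the order used. Let $\guess_A(X)$ be the minimum of $\Expt\,T$ over all strategies for the question $A$. Put $\guess_\opt(X)\dfn\min_A\guess_A(X)$ and $\guess_\zz(X)\dfn\guess_{A_\zz}(X)$, where $A_\zz$ is the set of odd symbols.

The main theorem of~\cite{BS} states that
\begin{align}\label{eq:BS}
\guess_\zz(X)\leq\guess_\opt(X)+\frac{|1-2p|}{4}
\end{align}
for every $X$ and every $p\in[0,1]$. We prove it in the following stronger form, which was conjectured in~\cite{BS} and first established in~\cite{AST}.

\begin{theorem}[zigzag is optimal]\label{thm:main}
For every $X$ and every $p\in[0,1]$,
\begin{align}
\guess_\zz(X)=\guess_\opt(X).
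\end{align}
In particular, \eqref{eq:BS} holds.
\end{theorem}

\subsection{Related Work}

The expected guessing time was introduced by Massey~\cite{Massey}, and guessing with side information by Arikan~\cite{Arikan}. Burin and Shayevitz~\cite{BS} posed the present problem. They solved the case $p=0$ by showing that a question is optimal when it separates the symbols of ranks $2k-1$ and $2k$ for every $k$. For $p>0$ they expressed the gain from a question as a cut in a weighted graph, and obtained~\eqref{eq:BS} from a quadratic relaxation of max-cut. That route requires the weight matrix to be positive semidefinite, which they proved by a congruence, a case analysis of signs, and Gershgorin's theorem.

The closest work, and the only other proof known to us, is that of Ardimanov, Shayevitz and Tamo~\cite{AST}. They observed that Bob can do no better than a player who gets no reply but guesses the pair $(X,V)$, two values per round. To show that this bound is attained, they perturb the $2N$ probabilities of $(X,V)$ to make them distinct, and characterize the pairings of these probabilities that come from a question. They then identify the optimal questions with the $2$-colorings of an auxiliary graph, which is a union of even cycles and isolated edges. A further argument places the zigzag among these questions.

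Our converse bound is the one of~\cite{AST}, and the idea of passing to $(X,V)$ is theirs. Proposition~\ref{prop:noiseless} below adapts the noiseless argument of~\cite[Proposition~2]{BS} from monotone to unimodal distributions. What we add is the reflection~\eqref{eq:Z}, which arranges the pairs $(X,V)$ on a line so that their probabilities are unimodal and the zigzag replies alternate. This one observation replaces both the proof that some question attains the bound and the proof that the zigzag does. No graph, matrix or perturbation is needed, and ties, zero probabilities and $p\geq 1/2$ require no separate treatment. The proof uses no result from the literature.

\subsection{Organization}

Section~\ref{sec:noiseless} treats a truthful oracle. Section~\ref{sec:noisy} reduces the noisy game to that case, which proves Theorem~\ref{thm:main}. Section~\ref{sec:additional} notes that the same proof covers all guessing moments and countable alphabets.

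\section{Noiseless Case}\label{sec:noiseless}

In the \emph{noiseless game} for an r.v. $Z$, Bob chooses a $\{0,1\}$-valued function $h$ and is told $y=h(Z)$. He then tries the values in $h^{-1}(y)$ in an order of his choice, and $T$ again denotes the number of guesses. We call an integer-valued $Z$ \emph{unimodal} if, for some \emph{peak} $m$, the probability $\Pr(Z=z)$ is nondecreasing for $z\leq m$ and nonincreasing for $z\geq m$.

\begin{proposition}\label{prop:noiseless}
Let $Z$ be a unimodal r.v. on $2N$ consecutive integers, and for $0\leq k\leq N$ let $s_k$ be the sum of its $2k$ largest probabilities. In the noiseless game, every question and strategy satisfy
\begin{align}\label{eq:bound}
\Pr(T\leq k)\leq s_k,\qquad 0\leq k\leq N.
\end{align}
The parity question $h(z)=z\bmod 2$ has a strategy that attains equality for all $k$ at once.
\end{proposition}

\begin{proof}
Bob's first $k$ guesses under the two possible replies cover at most $2k$ values in total, and $T\leq k$ only if $Z$ is one of them. This gives~\eqref{eq:bound}.

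Now list the values of $Z$ by growing an interval. Start at the peak, and at each step add the more likely of the two values adjacent to the current interval (either one in a tie, and the only one if a side is exhausted). Probabilities do not increase away from the peak, so each step adds a most likely remaining value. The first $2k$ values listed therefore have total probability $s_k$. They are also consecutive integers, so $k$ of them are odd and $k$ are even. Let Bob try the values of the announced parity in the order of the list. Then $T\leq k$ exactly when $Z$ is among the first $2k$ values listed, and so $\Pr(T\leq k)=s_k$.
\end{proof}

\section{Noisy Case}\label{sec:noisy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reflect $X$ about $1/2$ when Carole lies:
\begin{align}\label{eq:Z}
Z\dfn\begin{cases}X & \text{if } V=0,\\ 1-X & \text{if } V=1.\end{cases}
\end{align}
This labels the $2N$ values of $(X,V)$ bijectively by the integers $1-N,\ldots,N$:
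\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
Z & 1-N & \cdots & -1 & 0 & 1 & 2 & \cdots & N\\ \hline
(X,V) & (N,1) & \cdots & (2,1) & (1,1) & (1,0) & (2,0) & \cdots & (N,0)\\
\text{probability} & p\,p_N & \cdots & p\,p_2 & p\,p_1 & (1-p)p_1 & (1-p)p_2 & \cdots & (1-p)p_N
\end{array}
\]
The probabilities are nondecreasing up to $0$ and nonincreasing from $1$ on. Hence $Z$ is unimodal, with a peak at $0$ or at $1$. Its distribution does not depend on Bob's question.

For any $A$, the reply $Y_A$ is a function of $(X,V)$, so $Y_A=h_A(Z)$ for some function $h_A$. Given the reply $y$, each symbol $x$ occurs in exactly one pair consistent with $y$, namely $(x,\,y\oplus\ind(x\in A))$, and the guess $x$ is correct exactly when that pair is $(X,V)$. Ordering the symbols is thus the same as ordering $h_A^{-1}(y)$, with the same guessing time. In other words, the noisy game for $X$ with question $A$ is the noiseless game for $Z$ with question $h_A$.

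For the zigzag question, since $1-X\equiv X+1\pmod 2$,
\begin{align}
Y_{A_\zz}\equiv X+V\equiv Z\pmod 2,
\end{align}
so $h_{A_\zz}$ is the parity question. By Proposition~\ref{prop:noiseless}, every question and strategy satisfy
\begin{align}\label{eq:tail}
\Expt\,T=\sum_{k=0}^{N-1}\Pr(T>k)\geq\sum_{k=0}^{N-1}(1-s_k),
\end{align}
and the zigzag question has a strategy that attains equality.
\end{proof}

\begin{example}
Let $(p_1,p_2,p_3)=(0.6,0.3,0.1)$ and $p=0.2$. The values $Z=-2,\ldots,3$ have probabilities $0.02,\,0.06,\,0.12,\,0.48,\,0.24,\,0.08$, and the growing interval lists them as $1,2,0,3,-1,-2$. After ``yes'' Bob tries the odd values $1,3,-1$, that is, the symbols $1,3,2$. After ``no'' he tries the even values $2,0,-2$, that is, the symbols $2,1,3$. Here $s_1=0.72$ and $s_2=0.92$, so $\guess_\opt(X)=1+0.28+0.08=1.36$.
\end{example}

\section{Additional Results}\label{sec:additional}

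\subsection{Other Guessing Moments}

For any function $f$ on $\{1,\ldots,N\}$,
\begin{align}
\Expt f(T)=f(1)+\sum_{k=1}^{N-1}\bigl(f(k+1)-f(k)\bigr)\Pr(T>k).
\end{align}
The zigzag strategy above minimizes every $\Pr(T>k)$ over all questions and strategies. It therefore minimizes $\Expt f(T)$ for every nondecreasing $f$, and in particular every positive moment of $T$. This recovers the full statement of~\cite[Theorem~2]{AST}.

\subsection{Countable Alphabets}

Theorem~\ref{thm:main} also holds for $\mathcal{X}=\{1,2,\ldots\}$ with $p_1\geq p_2\geq\cdots$. A strategy is then a sequence of guesses for each reply, $T=\infty$ if $X$ is never guessed, and expectations may be infinite. The r.v. $Z$ in~\eqref{eq:Z} is unimodal on all the integers. The proof of Proposition~\ref{prop:noiseless} applies for every $k\geq 0$, with the interval growing indefinitely, and~\eqref{eq:tail} holds with both sums taken over all $k\geq0$.

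\section{Discussion}

The proof explains why one question is optimal at every noise level. Changing $p$ rescales the two sides of the distribution of $Z$, and so changes the directions in which the interval grows. But an interval of even length is split evenly by parity wherever it lies. Two features of the model were essential: the distribution of $(X,V)$ does not depend on the question, and $V$ has two values, one for each direction on the line. We have not addressed asymmetric lies, multiple-choice questions, or the enumeration of all optimal questions. Results on these can be found in~\cite{AST}.

\end{document}
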